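\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rank}{rank}

\title{Constant Vacua of Higher Grading Integrable Hierarchies\\ and the Weyl Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which hierarchies of the generalized Riemann-Hilbert-Birkhoff decomposition have a non-zero constant vacuum common to all their positive and negative flows. The answer covers every simple Lie algebra with principal gradation, every regular semisimple element of any positive grade, and every gauge parameter $c$, which in higher rank is a linear operator.

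Each vacuum defines a Weyl group element $w$ with $(1-w)(1-c)(1-w)=1-w$. Conversely, every solution $w$ of this equation is realized, and we construct the vacua and their Heisenberg generators by rational dressing.

The higher rank analogues of the Chen-Lee-Liu gauge are therefore $c=w/(w-1)$, with $w$ having no non-zero fixed vector. The known value $c=1/2$ for $\widehat{sl}_2$ is the case $w=-1$. For $\widehat{sl}_n$ we write down a multicomponent model that reduces to $n-1$ Burgers equations.
\end{abstract}

\section{Introduction}

The dressing method builds the solitons of an integrable hierarchy from a vacuum, that is, from a solution with constant Lax operator. It is therefore important to know which vacua exist. The negative flows make this question delicate. In the mKdV hierarchy the positive flows admit every constant, the negative odd flows admit only zero, and the negative even flows need a non-zero constant \cite{even}. The $\widehat{sl}_n$ version of this phenomenon is discussed in \cite{negative}.

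Aratyn, Constantinidis, Gomes, Santiago and Zimerman \cite{source} organized such models by a generalized Riemann-Hilbert-Birkhoff (g-RHB) decomposition. It depends on the grade $a$ of a semisimple element $E$, on a parameter $b$ that separates zero from non-zero vacua, and on a gauge parameter $c$. For $\widehat{sl}_2$ and $a=2$, the values $c=0,\frac12,1$ give the Gerdjikov-Ivanov, Chen-Lee-Liu (CLL) and Kaup-Newell hierarchies. For earlier treatments of these models see \cite{kundu,kakei,franca}. From the first few flows, the authors of \cite{source} concluded that only $c=\frac12$ admits a non-zero constant vacuum for the whole hierarchy. They used this fact to reduce CLL to the Burgers hierarchy, and solitons on this vacuum were then constructed in \cite{cll}. Both papers treat $\widehat{sl}_2$, and higher rank is left open in \cite{source}.

In this paper we solve the vacuum problem for all simple Lie algebras, all grades and all gauges. Let $\g$ be simple, with Cartan subalgebra $\h$, Coxeter number $\kappa$ and exponents $m_1,\dots,m_r$. Let $E$ be a regular semisimple element of principal grade $a\ge1$ in the loop algebra. Let $\K$ be the kernel of $\ad E$, and put $\K_0=\K\cap\h$. A gauge is a linear map $c:\h\to\K_0$. We write $W_E$ for the group induced on $\K_0$ by the Weyl group elements that preserve it.

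\begin{theorem}
Consider the g-RHB hierarchy in the gauge $c$, with all positive and negative flows generated by $\K$.
\begin{enumerate}
\item[(i)] Every constant vacuum has a type $w\in W_E$, and
\begin{equation}\label{main}
(1-w)(1-c)(1-w)=1-w\qquad\text{on }\K_0 .
\end{equation}
The elements of $\h$ that commute with the Lax operator $A_x$ are the fixed vectors of $w$ in $\K_0$. The type is $w=1$ if and only if $A_x=E$, the zero vacuum.
\item[(ii)] Every $w\in W_E$ satisfying \eqref{main} is the type of a family of constant vacua with $2\rank(1-w)$ parameters.
\end{enumerate}
\end{theorem}

When $\K_0\ne0$, it is a Cartan subalgebra of a simple Lie algebra $\g_E$ with Weyl group $W_E$. Table \ref{table} lists all cases. We call a non-zero vacuum \emph{complete} if no non-zero element of $\h$ commutes with it.

\begin{corollary}
\begin{enumerate}
\item[(a)] A non-zero constant vacuum exists if and only if $\beta(c\beta^\vee)=1$ for some root $\beta$ of $\g_E$.
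\item[(b)] A complete vacuum exists if and only if $\K_0\neq0$ and $c|_{\K_0}=w(w-1)^{-1}$ for some $w\in W_E$ without eigenvalue $1$. The number of these operators is the product of the exponents of $\g_E$.
\item[(c)] Suppose that $c$ acts on $\K_0\ne0$ as a scalar. A non-zero vacuum exists if and only if $c=\frac12$. A complete one exists if and only if, in addition, $-1\in W_E$.
\end{enumerate}
\end{corollary}

\begin{table}[h]
\centering
\caption{Regular semisimple elements of grade $a$, and gauges with a complete vacuum}\label{table}
\begin{tabular}{|c|c|c|c|}\hline
$\g$ & $d=\gcd(a,\kappa)$ & $\g_E$ & Number of operators $c|_{\K_0}$\\ \hline
any & $d=1$ & $0$ & none (zero vacuum only)\\ \hline
any & $d=\kappa$ & $\g$ & $m_1m_2\cdots m_r$\\ \hline
$sl_n$ & $1<d<n$ & $sl_d$ & $(d-1)!$\\ \hline
$sp_{2n}$ & $1<d<2n$, $\;2n/d$ odd & $sp_d$ & $(d-1)!!$\\ \hline
\end{tabular}
\end{table}

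For example, for $\widehat{sl}_3$ with $a=3$ the value $c=\frac12$ has no complete vacuum. The two gauges that have one are non-scalar.

In (b), $2c-1=(w+1)(w-1)^{-1}$ is the Cayley transform of $w$. The same operator occurs in the $r$-matrices of the difference Drinfeld-Sokolov reduction \cite{sts} and of the group analogues of Slodowy slices \cite{sev}. To our knowledge it has not been related to vacua before. Our construction uses dressing by rational loops, an idea due to Zakharov and Shabat \cite{zs}.

The paper has the following plan. Section \ref{s2} contains the Lie algebraic material. Section \ref{s3} defines the flows and proves (i). Section \ref{s4} proves (ii) and the Corollary. Section \ref{s5} presents an explicit model.

\section{Algebraic Background}\label{s2}

Let $G$ be the simply connected complex group of $\g$, and $W$ its Weyl group. Let $B_+$ be the Borel subgroup of the positive roots and $N_-$ the opposite unipotent subgroup. The loop algebra $\G=\g[\zeta^{\pm1}]$ is graded by $Q=\kappa\zeta\partial_\zeta+\ad\rho^\vee$, so that
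\[
\G_0=\h,\qquad \G_{>0}=\mathfrak n_++\zeta\g[\zeta].
\]
We write $Y_j$ for the component of $Y$ of grade $j$. The completions are $\G^\pm=\g((\zeta^{\pm1}))$, and the invariant form $(\,,)$ is extended bilinearly over Laurent series.

Let $\bar Y$ be the value of $Y$ at $\zeta=1$. If $\zeta=\lambda^\kappa$, conjugation by $\lambda^{\rho^\vee}$ sends $Y\in\G_j$ to $\lambda^j\bar Y$. The map $Y\mapsto\bar Y$ identifies $\G_j$ with the eigenspace of $\tau=\Ad e^{2\pi i\rho^\vee/\kappa}$ for the eigenvalue $e^{2\pi ij/\kappa}$.

Fix $E\in\G_a$ with $\bar E$ regular semisimple, and let $\mathfrak t$ be the centralizer of $\bar E$ in $\g$. Then $\K$ is graded and abelian, and $\G=\K\oplus[E,\G]$. The completions $\K^\pm$ are Cartan subalgebras of $\G^\pm$. We have $\K_{\kappa j}=\zeta^j\K_0$. The space $\K_0$ is cut out of $\h$ by the roots that occur in $E$, so the form is non-degenerate on it.

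\begin{lemma}\label{hom}
If $y\in\K^\pm$ and $Y\in\G_j$, and $\ad y$ and $\ad Y$ have the same characteristic polynomial, then $y\in\K_j$.
\end{lemma}
\begin{proof}
Conjugation by $\lambda^{\rho^\vee}$ turns $y$ into $\sum_i\lambda^i\bar y_i$ with $\bar y_i\in\mathfrak t$. The value of each root of $\mathfrak t$ on this series is an eigenvalue of $\lambda^j\ad\bar Y$, hence a constant times $\lambda^j$. So $\bar y_i=0$ for $i\ne j$.
\end{proof}

Graded regular elements are described in general in \cite{springer,df}. We need the following special case, and include a proof for completeness.

\begin{lemma}\label{list}
The pair $(\g,d)$ occurs in Table \ref{table}. If $d=1$, then $\K_0=0$. Otherwise $\G$ contains a graded subalgebra $\g_E[z^{\pm1}]$, on which the induced gradation is principal, such that $\K_0$ is a Cartan subalgebra of $\g_E$ and $W_E$ is its Weyl group. Moreover $\K=\K_0[z^{\pm1}]\oplus\K'$, where $\K'$ is graded and commutes with $\g_E[z^{\pm1}]$.
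\end{lemma}
\begin{proof}
We use two results of Kostant \cite{kostant}. First, $\dim\G_j=r+\#\{i:m_i\equiv j \bmod\kappa\}$. Second, the gradients of the basic invariants at $\bar E$ form a basis of $\mathfrak t$, which gives $\dim\K_j=\#\{i:am_i\equiv j\bmod\kappa\}$.

Put $\ell=\kappa/d$. Then $r_0:=\dim\K_0$ is the number of exponents divisible by $\ell$, and it vanishes for $d=1$. For $d=\kappa$ we have $\K=\h[\zeta^{\pm1}]$ and take $z=\zeta$. From now on let $1<d<\kappa$.

\emph{The list.} The number $\dim\G_j-\dim\K_j$ is unchanged by $j\to j+a$ and by $j\to j+\kappa$, so it has period $d$. Summing it over $j=0,d,\dots,(\ell-1)d$ gives
\begin{equation}\label{count}
r=\ell r_0+e,\qquad e=\#\{i: d\mid m_i\}.
\end{equation}
Since $1$ is an exponent, $e<r$. Hence $\ell$ divides some exponent.

This excludes $G_2$, $F_4$ and $E_8$, whose exponents are prime to $\kappa$. For $E_6$ it leaves $\ell=2,4$ with $(r_0,e)=(2,0)$. For $E_7$ it leaves $\ell=3,9$ with $(r_0,e)=(1,0)$. All four cases violate \eqref{count}. For $B_n$ and $C_n$ it forces $\ell$ to be odd. For $D_n$, $n\ge4$, an odd $\ell$ gives $\ell r_0=n-1+\ell>n$. An even $\ell$ must divide $n-1$ and gives $r_0=1$, $e\le1$. Then \eqref{count} forces $\ell=n-1$ and $d=2$.

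It remains to exclude these orthogonal cases. The element $\bar E$ is regular semisimple in the reductive subalgebra spanned by $\h$ and the root spaces of height divisible by $d$. So on each simple ideal of that subalgebra, some basic invariant is non-zero at the component of $\bar E$. The automorphism $\tau$ preserves this invariant and multiplies $\bar E$ by a primitive $\ell$-th root of unity. Hence $\ell$ divides the degree of the invariant.

In both orthogonal cases, however, there is an ideal $so_\ell$, and all its degrees are less than $\ell$. For $B_n$ it belongs to the entries of $\rho^\vee=(n,\dots,1)$ that are divisible by $d$. For $D_n$ it belongs to the odd entries of $\rho^\vee=(n-1,\dots,0)$.

\emph{The subalgebra.} For $sl_n$ and $sp_{2n}$, the defining module $V=\C^\kappa[\zeta^{\pm1}]$ has a basis $v_j$, $j\in\mathbb Z+\frac{\kappa-1}2$, with $v_j$ of grade $j$. Let $V_\nu$ be the span of the $v_j$ with $j\equiv\nu\bmod d$. On $V_\nu$ we have $E^\ell=\mu_\nu\zeta^{a/d}$. Here $\mu_\nu\neq0$, because $\ell>1$ and $\bar E$ has distinct eigenvalues.

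Choose integers with $pa+q\kappa=d$, and define $z=b_\nu E^p\zeta^q$ on $V_\nu$, where $b_\nu^\ell\mu_\nu^p=1$. Then $z$ has grade $d$, commutes with $E$ and satisfies $z^\ell=\zeta$. Thus $V\cong\C^d[z^{\pm1}]$, and $sl_d[z^{\pm1}]$ acts on it with its principal gradation.

In the symplectic case $d$ is even and $\nu$ is a half-integer, so the form pairs $V_\nu$ with $V_{-\nu}\ne V_\nu$. Taking $b_{-\nu}=(-1)^pb_\nu$ makes $z$ self-adjoint. Then $\sum_{k=0}^{\ell-1}\langle z^ku,v\rangle z^{-k}$ is a symplectic form over $\C[z^{\pm1}]$. In the basis $v_j$, $|j|<d/2$, it pairs only $v_j$ with $v_{-j}$. This defines $sp_d[z^{\pm1}]\subset\G$.

The commutant of $E$ in $\mathrm{End}\,V$ is commutative and contains $z$ and the projections onto the $V_\nu$. It therefore consists of the diagonal matrices over $\C[z^{\pm1}]$. This gives the form of $\K$, with $\K'=0$ for $sp_{2n}$ and $\K'=\mathrm{span}\{z^j:\ell\nmid j\}$ for $sl_n$. Finally, the elements of $W$ that preserve $\K_0$ are those that permute the blocks $V_\nu$. They induce the Weyl group of $\g_E$.
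\end{proof}

\section{The g-RHB Decomposition and its Constant Vacua}\label{s3}

\subsection{Flows and vacua}

Attach a time $t_X$ to each element $X$ of a homogeneous basis of $\K_{>0}\oplus\K_{<0}$, and extend the derivatives $\partial_X$ linearly in $X$. The decomposition of \cite{source} reads
\[
e^{-\sum t_XX}\,g\,e^{\sum t_XX}=\Theta_-^{-1}\Theta_+,\qquad
\Theta_-\in e^{-c\theta}\exp\G^-_{<0},\qquad \Theta_+\in e^{(1-c)\theta}\exp\G^+_{>0},
\]
with $\theta\in\h$. We require $c$ to take values in $\K_0$ so that the gauge factor $\tilde B=e^{-c\theta}$ does not change $E$. Put $M_\pm=\Ad\Theta_\pm$. Differentiating and separating grades gives
\begin{equation}\label{flow}
\partial_X\Theta_\pm=\Theta_\pm X-A_X\Theta_\pm,
\end{equation}
where
\begin{equation}\label{lax}
A_X=\begin{cases}M_-(X)_{>0}+(1-c)M_-(X)_0,& X\in\K_{>0},\\ M_+(X)_{<0}+c\,M_+(X)_0,& X\in\K_{<0}.\end{cases}
\end{equation}
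A \emph{solution} of the hierarchy is a solution of \eqref{flow} in formal power series in the times. We put $\partial_x=\partial_E$ and $A=A_x=A_E$. A solution is a \emph{constant vacuum} if $A$ is independent of all the times.

These equations contain no vacuum parameters. It is in this sense that \cite{source} singles out the CLL hierarchy. If $a$ divides $\kappa$, all grades in $\K$ are multiples of $a$, and these are exactly the flows considered there.

Two properties of $M_\pm$ will be used throughout. The map $M_-$ leaves the highest component of an element of $\K^-$ unchanged. The map $M_+$ preserves the lowest grade of an element, and leaves the lowest component unchanged if its grade is zero.

The operator $A$ has highest component $E$, so its discriminant is non-zero and it is regular semisimple over $\C(\zeta)$. For a constant $A$, let $\Z$ be its centralizer in $\G$. This is a free $\C[\zeta^{\pm1}]$-module of rank $r$. The centralizers of $A$ in $\G^\pm$ are the Cartan subalgebras $\Z^\pm=\Z\otimes\C((\zeta^{\pm1}))$.

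\begin{lemma}\label{vac}
In a constant vacuum, $A_X\in\Z$ for all $X$, and $M_\pm(\K^\pm)=\Z^\pm$. Conversely, a pair $\Theta_\pm$ for which every $A_X$ lies in both $M_-(\K^-)$ and $M_+(\K^+)$ is the initial value of a constant vacuum.
\end{lemma}
\begin{proof}
In a vacuum the zero curvature equation is $\partial_xA_X+[A,A_X]=0$. Writing $A_X=M_-(v)$ turns it into $\partial_xv+[E,v]=0$. Since $a>0$, the highest term of the part of $v$ in $[E,\G^-]$ commutes with $E$, so this part vanishes. All the $A_X$, including $A$, thus lie in the abelian algebra $M_-(\K^-)$.

For $X\in\K$, the series $M_+(X)$ is the limit of $\zeta^kA_{\zeta^{-k}X}$ as $k\to\infty$, so it commutes with $A$. Comparing dimensions gives $M_\pm(\K^\pm)=\Z^\pm$.

For the converse, the elements $X-M_\pm^{-1}A_X$ lie in $\K^+_{\ge0}$ and $\K^-_{\le0}$ respectively. Hence $\Theta_\pm\exp\sum t_X(X-M_\pm^{-1}A_X)$ solves \eqref{flow}, and $M_\pm$ stays constant on $\K$.
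\end{proof}

The commuting constants $A_X$ of a non-zero vacuum are the Heisenberg generators called $\epsilon^{(\pm aN)}$, with $b=1$, in \cite{source}.

\subsection{The Weyl group element of a vacuum}\label{type}

We now prove part (i). Fix a constant vacuum and set the times to zero. For $Y\in\Z$ write
\[
y^\pm=M_\pm^{-1}Y\in\K^\pm .
\]
Let $\s=\Z\cap\h$. An element of $\s$ commutes with each component of $A$, so $\s\subset\K_0$. By Lemma \ref{hom}, $M_\pm(H)=H$ for $H\in\s$.

\medskip\noindent\emph{Step 1: the equation in grade zero.} Let $Y\in\Z_{\ge0}=\Z\cap\G_{\geq0}$. Then $Y_0=y_0^+\in\K_0$. Every $H\in\K_0$ occurs as some $Y_0$. To see this, expand $M_+(H)$ in a basis of $\Z$ and truncate the coefficients at high order.

Put $X=(y^-)_{>0}$ and
\[
\delta(Y)=Y_0-y_0^-=M_-(X)_0\in\K_0 .
\]
The elements $Y$ and $A_X$ of $\Z_{\ge0}$ agree in positive grades, so their difference lies in $\s$. By \eqref{lax},
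\begin{equation}\label{zero}
Y_0-(1-c)\,\delta(Y)\in\s .
\end{equation}

\medskip\noindent\emph{Step 2: $M_-(H)$ is rational for $H\in\K_0$.} For $H\in\s$ we have $(H,Y)=(H,y^-)$. The constant term of this identity shows that $\delta(Y)$ lies in the orthogonal complement $\s^\perp$ of $\s$ in $\K_0$.

Since $Y_0$ is arbitrary, \eqref{zero} shows that $1-c:\s^\perp\to\K_0/\s$ is onto. The two spaces have the same dimension, so this map is bijective. Therefore $Y_0=0$ implies $\delta(Y)=0$, that is, $y_0^-=0$. Applying this to $\zeta^jY$ gives $y^-_{-\kappa j}=0$ for all $j\ge1$. Only grades divisible by $\kappa$ pair with $\h$, so
\begin{equation}\label{poly}
(M_-(H),Y)=(H,y^-)\in\C[\zeta]\qquad\text{for } H\in\K_0,\ Y\in\Z_{\ge0}.
\end{equation}
Now $M_-(H)$ lies in $\Z^-$, on which the form is non-degenerate, and $\Z_{\ge0}$ contains a basis of $\Z^-$. Solving the linear system \eqref{poly} for the coordinates of $M_-(H)$ shows that $M_-(H)\in\Z\otimes\C(\zeta)$.

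\medskip\noindent\emph{Step 3: definition of $w$.} Expand this rational function at $\zeta=0$. The result lies in $\Z^+$, so it equals $M_+(H')$ for some $H'\in\K^+$. All invariant polynomials take the same values on $H'$ and $H$. By Lemma \ref{hom}, $H'\in\K_0$, and hence $H'\in WH$.

The map $H\mapsto H'$ is linear, and a complex vector space is not a finite union of proper subspaces. So a single element of $W$ induces this map. Its inverse $w\in W_E$ is the \emph{type} of the vacuum. It is characterized by the identity of rational functions
\begin{equation}\label{w}
M_+(H)=M_-(wH),\qquad H\in\K_0 .
\end{equation}
Pairing \eqref{w} with $Y\in\Z_{\ge0}$ and using \eqref{poly}, we find that $(H,y^+)=(wH,y^-)$ as polynomials. The constant terms give $y_0^-=wY_0$. Thus $\delta(Y)=(1-w)Y_0$, and \eqref{zero} becomes
\[
H-(1-c)(1-w)H\in\s\qquad\text{for all }H\in\K_0 .
\]
This shows that $\Fix w\subset\s$. The opposite inclusion follows from \eqref{w}, since $M_\pm(H)=H$ on $\s$. Applying $1-w$ now gives \eqref{main}.

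\medskip\noindent\emph{Step 4: the zero vacuum.} If $A=E$, then $\s=\K_0$ and $w=1$. Conversely, let $w=1$, so that $\delta=0$. For $X\in\K_{>0}$ we get $M_-(X)_0=\delta(A_X)=0$.

Write $\K_{[1,a]}$ and $\Z_{[1,a]}$ for the subspaces of elements with grades between $1$ and $a$. Then $X\mapsto A_X$ is an injection $\K_{[1,a]}\to\Z_{[1,a]}$. The map $Y\mapsto(y^+)_{\le a}$ is an injection in the opposite direction, so it is bijective.

The preimage of $\K_a$ under the second map lies in $\Z\cap\G_a$, which is contained in $\K_a$. By dimension, $\K_a\subset\Z$, and in particular $E\in\Z$. Lemma \ref{hom} now gives $M_-(E)=E$, so $A=E$. This proves (i).

\section{Integrable Hierarchies with Non-zero Constant Vacuum}\label{s4}

\subsection{Grades divisible by the Coxeter number}\label{constr}

Here $\K=\h[\zeta^{\pm1}]$ and $W_E=W$. Let $w\in W$ and $k=\rank(1-w)$. By Carter's lemmas \cite[Lemmas 2 and 3]{carter},
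\[
w=s_{\beta_1}\cdots s_{\beta_k}
\]
with linearly independent positive roots $\beta_j$. Their common kernel is $\Fix w$.

Let $\dot s_j$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ under the homomorphism $SL_2\to G$ of the root $\beta_j$. Put
\[
\dot w=\dot s_1\cdots\dot s_k,\qquad \gamma_j=s_{\beta_1}\cdots s_{\beta_{j-1}}\beta_j,\qquad E_{\gamma_j}=\Ad(\dot s_1\cdots\dot s_{j-1})E_{\beta_j}.
\]
The $\gamma_j$ are independent and have the same span as the $\beta_j$. They therefore lie in a common system of positive roots. Let $U$ be the unipotent group of that system.

For non-zero numbers $u_j$ and distinct non-zero numbers $\zeta_j$, define
\[
x_j(\zeta)=\exp\Big(\frac{u_j\zeta_j}{\zeta_j-\zeta}\,E_{\gamma_j}\Big).
\]

\begin{lemma}\label{loop}
There is a rational loop $\Phi$ in $U$, with $\Phi(\infty)=1$ and poles only at the $\zeta_j$, such that $\Phi x_j^{-1}$ is regular at $\zeta_j$ for each $j$. For generic $\zeta_1,\dots,\zeta_k$ it satisfies $\Phi(0)\dot w\in N_-B_+$.
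\end{lemma}
\begin{proof}
By induction along the lower central series, each $p\in U(\C((\xi)))$ factors uniquely as $p_+p_-$, where $p_+\in U(\C[[\xi]])$, $p_-\in U(\C[\xi^{-1}])$ and $p_-(\infty)=1$. For bounded pole order, the coefficients of $\log p_-$ are polynomials in finitely many coefficients of $\log p$.

Set $\Phi_0=1$. Given $\Phi_{j-1}$, factor $p=\Phi_{j-1}x_j\Phi_{j-1}^{-1}$ in the variable $\xi=\zeta/\zeta_j-1$, and set
\[
\Phi_j=p_-\Phi_{j-1}=p_+^{-1}\Phi_{j-1}x_j .
\]
The factor $p_-$ is regular at the earlier points. So $\Phi=\Phi_k$ has the required poles, and it depends rationally on the $\zeta_j$.

Let $\zeta_j\to0$ with the earlier data fixed. The Taylor coefficients of $\Phi_{j-1}(\zeta_j(1+\xi))$ tend to those of the constant $\Phi_{j-1}(0)$. Hence $p_-$ tends to $\Phi_{j-1}(0)\,e^{-u_jE_{\gamma_j}/\xi}\,\Phi_{j-1}(0)^{-1}$. Evaluating at $\xi=-1$ gives $\Phi_j(0)\to\Phi_{j-1}(0)\,e^{u_jE_{\gamma_j}}$. Taking $\zeta_k\to0$, then $\zeta_{k-1}\to0$, and so on, we obtain the iterated limit
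\begin{equation}\label{limit}
\Phi(0)\dot w\ \longrightarrow\ e^{u_1E_{\gamma_1}}\cdots e^{u_kE_{\gamma_k}}\dot w
=\big(e^{u_1E_{\beta_1}}\dot s_1\big)\cdots\big(e^{u_kE_{\beta_k}}\dot s_k\big).
\end{equation}

An element of $G$ lies in $N_-B_+$ if and only if $\Delta_\Lambda\neq 0$ on it for every fundamental weight $\Lambda$ \cite{fz}. Here $\Delta_\Lambda$ is the diagonal matrix element at the highest weight vector $v_\Lambda$. The $j$-th factor on the right of \eqref{limit} is the image of
\[
\begin{pmatrix}u_j&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\u_j^{-1}&1\end{pmatrix}\begin{pmatrix}u_j&-1\\0&u_j^{-1}\end{pmatrix}.
\]
It acts as a sum of operators whose weights are multiples of $\beta_j$. Its part of weight zero multiplies $v_\Lambda$ by $u_j^{\Lambda(\beta_j^\vee)}$. Since the $\beta_j$ are independent, only the parts of weight zero contribute to $\Delta_\Lambda$. Its value on \eqref{limit} is therefore $\prod_ju_j^{\Lambda(\beta_j^\vee)}\ne0$. So each $\Delta_\Lambda(\Phi(0)\dot w)$ is a non-zero rational function of the $\zeta_j$.
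\end{proof}

Write $\Phi(0)\dot w=n_-b_+$ with $n_-\in N_-$ and $b_+\in B_+$. Define
\[
\Theta_-=n_-^{-1}\Phi\quad\text{expanded at }\infty,\qquad
\Theta_+=n_-^{-1}\Phi\,\dot w\quad\text{expanded at }0 .
\]
Their values at these points are $n_-^{-1}$ and $b_+$, so they have the form required in Section \ref{s3}. With $M=\Ad(n_-^{-1}\Phi)$ we have $M_-(y)=M(y)$ and $M_+(y)=M(wy)$ for $y\in\K$. Since
\[
\Ad x_j\,(y)=y-\frac{u_j\zeta_j}{\zeta_j-\zeta}\,\gamma_j(y)\,E_{\gamma_j},
\]
Lemma \ref{loop} gives
\begin{equation}\label{nodes}
M(y)\in\G\quad\Longleftrightarrow\quad\gamma_j\big(y(\zeta_j)\big)=0\ \text{ for }j=1,\dots,k .
\end{equation}
The $\gamma_j$ are independent, so any $y$ can be made to satisfy \eqref{nodes} by adding a constant in $\h$.

For $H\in\Fix w$, the element $M(H)=M_-(H)=M_+(H)$ lies in $\G$ and has only grade zero. Hence $M(H)=H$.

Now assume \eqref{main}. It says that the operator $\Gamma=1-(1-c)(1-w)$ maps $\h$ into $\Fix w$.

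\medskip\noindent\emph{Positive flows.} Given $X\in\K_{>0}$, choose $H\in\h$ such that $Y=M(X+H)\in\G$. The expansion at $0$ shows that $Y\in\G_{\ge0}$ and $Y_0=w^{-1}H$. The expansion at $\infty$ gives $M_-(X)_{>0}=Y_{>0}$ and $M_-(X)_0=Y_0-H=(1-w)Y_0$. By \eqref{lax},
\begin{equation}\label{pos}
A_X=Y-\Gamma Y_0=M\big(X+H-\Gamma w^{-1}H\big).
\end{equation}

\noindent\emph{Negative flows.} Given $X\in\K_{<0}$, choose $H\in\h$ such that $Y=M(wX+wH)\in\G$. The expansion at $\infty$ shows that $Y\in\G_{\le0}$ and $Y_0=wH$. The expansion at $0$ gives $M_+(X)_{<0}=Y_{<0}$ and $M_+(X)_0=-(1-w)H$. Therefore
\begin{equation}\label{neg}
A_X=Y-wH-c(1-w)H=M\big(wX+wH-\Gamma H\big).
\end{equation}

By Lemma \ref{vac} we have a constant vacuum, and by \eqref{w} its type is $w$. Formulas \eqref{pos} and \eqref{neg} give all its Heisenberg generators.

To count parameters, note that $A$ determines $M(H)$. By Lemma \ref{hom}, it is the only element of $\Z^-$ with highest component $H$ and the same characteristic polynomial as $H$. So $A$ determines the $k$ poles $\zeta_j$. Conjugation by $\exp\h$ preserves the poles and the type, and its orbits have dimension $r-\dim\Fix w=k$. This gives $2k$ parameters.

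\subsection{The remaining grades}

If $d=1$, then $W_E$ is trivial and $\Theta_\pm=1$ gives the required vacuum. In the last two rows of Table \ref{table}, apply Section \ref{constr} to the subalgebra $\g_E[z^{\pm1}]$ of Lemma \ref{list}, with the gauge $c|_{\K_0}$.

This subalgebra is graded, so the resulting $\Theta_\pm$ have the required form in $\G$ as well. For $X\in\K_0[z^{\pm1}]$, the potential $A_X$ is the one computed in the subalgebra. For homogeneous $X\in\K'$ we have $M_\pm(X)=X$, so $A_X=X$. Lemma \ref{vac} again gives a constant vacuum of type $w$. Its poles lie at $\zeta=z_j^{\kappa/d}$, and the parameter count is unchanged. This proves (ii).

\subsection{The admissible gauges}

We now prove the Corollary. Let $w\ne1$ satisfy \eqref{main}, and let $v=(1-w)H$. Then $(1-c)v-H$ lies in $\Fix w$, which is orthogonal to $v$. Hence
\[
(v,(1-c)v)=(v,H)=\tfrac12(v,v).
\]
By Carter's lemmas, the image of $1-w$ contains a coroot $\beta^\vee$ of $\g_E$. Taking $v=\beta^\vee$ gives $\beta(c\beta^\vee)=1$. Conversely, this condition is equation \eqref{main} for the reflection $s_\beta$. This proves (a).

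A non-zero vacuum is complete when $1-w$ is invertible. Then \eqref{main} reads $1-c=(1-w)^{-1}$, and $c$ determines $w$. The number of such $w$ is the value at $t=0$ of the Shephard-Todd-Solomon formula $\sum_wt^{\dim\Fix w}=\prod_i(t+m_i)$ for $W_E$ \cite{solomon}. This proves (b).

For a scalar $c$, the condition in (a) is $c=\frac12$, and the condition in (b) becomes $w=-1$. This proves (c).

As a check, take $\g=sl_2$, $E=\frac12\zeta h$ and $w=-1$. Then $\Phi=x_1$ and $n_-=e^{E_{-\alpha}/u_1}$, and \eqref{pos} gives
\[
A_x=M\big(\tfrac12(\zeta-\zeta_1)h\big)=\tfrac12(\zeta-RS)\,h+R\,E_\alpha+\zeta S\,E_{-\alpha},\qquad R=u_1\zeta_1,\quad S=-1/u_1 .
\]
This is the CLL Lax operator of \cite{source}. Every pair of constants with $RS\ne0$ is thus a vacuum of all the CLL flows.

\section{A Multicomponent Chen-Lee-Liu Model}\label{s5}

Take $\g=sl_{r+1}$ and $a=r+1$. Let $e_0,\dots,e_r$ be the diagonal matrix units, and work modulo scalar matrices. Choose the cyclic permutation $we_i=e_{i+1}$ and the gauge $c=w(w-1)^{-1}$. Then
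\[
(1-c)(e_j-e_0)=e_j+\dots+e_r .
\]
We show that the flows of $\zeta e_0$ and $\zeta^2e_0$ close on $2r$ fields. In this section $x$ and $t$ denote their times, and $A_1,A_2$ their potentials.

The projector $\Pi=M_-(e_0)=\sum_{n\ge0}\Pi^{(n)}\zeta^{-n}$ has the form $pq/(qp)$, with
\[
p=(1,\ S+S'\zeta^{-1}+\cdots)^T,\qquad q=(1,\ R\zeta^{-1}+R'\zeta^{-2}+\cdots).
\]
Here $S$ is a column and $R$ a row of length $r$. Put $\sigma_j=\sum_{k\ge j}R_kS_k$, with $\sigma_{r+1}=0$. From \eqref{lax},
\[
A_1=\begin{pmatrix}\zeta&R\\ \zeta S&D\end{pmatrix},\qquad
A_2=\zeta^2\Pi^{(0)}+\zeta\Pi^{(1)}+\begin{pmatrix}0&F\\0&D'\end{pmatrix},\qquad F_j=\Pi^{(2)}_{0j}.
\]
The matrices $D$ and $D'$ are upper triangular, with entries
\[
D_{jk}=S_jR_k,\quad D'_{jk}=\Pi^{(2)}_{jk}\quad(j<k),\qquad
D_{jj}=\sum_{k=1}^jR_kS_k,\quad D'_{jj}=\sum_{k=1}^j\Pi^{(2)}_{kk}.
\]
In particular $DS=\sigma_1S$.

The equation $\partial_x\Pi=-[A_1,\Pi]$ says that $p_x+A_1p$ is proportional to $p$, and that $q_x-qA_1$ is proportional to $q$. Its first orders give $S'=S_x$ and $R'=-R_x+RD-\sigma_1R$. Hence, for $j,k\ge1$,
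\[
\Pi^{(1)}_{j0}=S_{j,x}-\sigma_1S_j,\qquad F_j=-R_{j,x}-(\sigma_j+\sigma_{j+1})R_j,\qquad \Pi^{(2)}_{jk}=S_{j,x}R_k+S_jF_k .
\]
The first row and first column of the zero curvature equation $\partial_tA_1=\partial_xA_2+[A_1,A_2]$ give
\[
R_t=F_x+RD'-FD,\qquad S_t=(\partial_x+D)(S_x-\sigma_1S)-D'S .
\]
Substituting, and using $FS=-R_xS-\sigma_1^2$, we find
\begin{align}
\partial_tR_j&=-R_{j,xx}-2\sigma_jR_{j,x}-2R_j\,\partial_x\sigma_{j+1}+2R_j\sum_{k<j}R_kS_{k,x},\label{R}\\
\partial_tS_j&=S_{j,xx}-2\sigma_jS_{j,x}-2S_j\sum_{k<j}R_kS_{k,x}.\label{S}
\end{align}

For $r=1$ these are the CLL equations of \cite{source}. Every term contains a derivative, so all constants are solutions. The Burgers reduction also survives. Equation \eqref{S} allows $S_j=1$ for all $j$, and summing \eqref{R} then gives $r$ uncoupled Burgers equations,
\[
\partial_t\sigma_j=-\partial_x^2\sigma_j-2\sigma_j\,\partial_x\sigma_j,\qquad j=1,\dots,r .
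\]
Other multicomponent CLL systems were found by Tsuchida and Wadati \cite{tw}. We do not claim that \eqref{R}--\eqref{S} is inequivalent to them under non-local gauge transformations.

\section{Conclusions and Further Developments}

For the principal gradation and regular $E$, equation \eqref{main} decides whether a g-RHB hierarchy has a non-zero constant vacuum, in any rank, grade and gauge. The Weyl group element in it compares the expansions of one rational function at $\zeta=0$ and at $\zeta=\infty$. This explains the value $c=\frac12$ found in \cite{source}, and gives its replacement in higher rank.

Part (i) uses all the flows generated by $\K$. When $a$ does not divide $\kappa$, reference \cite{source} keeps only the flows whose grade is a multiple of $a$. Our vacua are vacua of that smaller family too, but we have not proved the obstruction for it. Negative flows not generated by $\K$, such as the negative even mKdV flows, are outside our setting. So are twisted algebras, other gradations and non-regular $E$.

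A natural next step is to use the generators \eqref{pos} and \eqref{neg} to extend the vertex operators of \cite{cll} to each Weyl group element.

\begin{thebibliography}{99}
\bibitem{source} H. Aratyn, C. P. Constantinidis, J. F. Gomes, T. C. Santiago, A. H. Zimerman, \emph{Generalized Riemann-Hilbert-Birkhoff decomposition and a new class of higher grading integrable hierarchies}, arXiv:2507.10744.
\bibitem{cll} Y. F. Adans, H. Aratyn, C. P. Constantinidis, J. F. Gomes, G. V. Lobo, T. C. Santiago, \emph{New soliton solutions for Chen-Lee-Liu and Burgers hierarchies and its B\"acklund transformations}, arXiv:2603.23665.
\bibitem{even} J. F. Gomes, G. S. Fran\c ca, G. R. de Melo, A. H. Zimerman, \emph{Negative even grade mKdV hierarchy and its soliton solutions}, J. Phys. A 42 (2009) 445204.
\bibitem{negative} Y. F. Adans, G. Fran\c ca, J. F. Gomes, G. V. Lobo, A. H. Zimerman, \emph{Negative flows of generalized KdV and mKdV hierarchies and their gauge-Miura transformations}, arXiv:2304.01749.
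\bibitem{kundu} A. Kundu, \emph{Landau-Lifshitz and higher-order nonlinear systems gauge generated from nonlinear Schr\"odinger-type equations}, J. Math. Phys. 25 (1984) 3433.
\bibitem{kakei} S. Kakei, T. Kikuchi, \emph{Affine Lie group approach to a derivative nonlinear Schr\"odinger equation and its similarity reduction}, arXiv:nlin/0403001.
\bibitem{franca} G. S. Fran\c ca, J. F. Gomes, A. H. Zimerman, \emph{The algebraic structure behind the derivative nonlinear Schr\"odinger equation}, arXiv:1306.4027.
\bibitem{sts} M. A. Semenov-Tian-Shansky, A. V. Sevostyanov, \emph{Drinfeld-Sokolov reduction for difference operators and deformations of W-algebras II}, arXiv:q-alg/9702016.
\bibitem{sev} A. Sevostyanov, \emph{The Poisson geometry of the conjugation quotient map for simple algebraic groups and deformed Poisson W-algebras}, arXiv:0901.4746.
\bibitem{zs} V. E. Zakharov, A. B. Shabat, \emph{Integration of nonlinear equations of mathematical physics by the method of inverse scattering II}, Funct. Anal. Appl. 13 (1979) 166.
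\bibitem{springer} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974) 159.
\bibitem{df} F. Delduc, L. Feh\'er, \emph{Regular conjugacy classes in the Weyl group and integrable hierarchies}, arXiv:hep-th/9410203.
\bibitem{kostant} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959) 973; \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963) 327.
\bibitem{carter} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972) 1.
\bibitem{fz} S. Fomin, A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999) 335.
\bibitem{solomon} L. Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. 22 (1963) 57.
\bibitem{tw} T. Tsuchida, M. Wadati, \emph{New integrable systems of derivative nonlinear Schr\"odinger equations with multiple components}, arXiv:solv-int/9905004.
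\end{thebibliography}

\end{document}
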